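\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\low}{low}

\begin{document}
\title{Reciprocity Algebras from a Matrix Normal Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howe, Tan and Willenbring showed that the branching algebra of a classical
symmetric pair records two branching laws, and that in the stable range it
degenerates to an algebra built from tensor product algebras for general linear
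groups. We give a short proof for all ten families of pairs. Row reduction shows
that the invariants of one unipotent radical are freely generated by a square
block and a Gram matrix. Each stable reciprocity algebra is then obtained by
restricting the Gram matrix to a linear subspace. Howe duality, the decomposition
of the harmonics and separation of variables are consequences of the argument,
and are not assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a reductive subgroup of a reductive group $G$. The $H$-highest weight
vectors in all the irreducible representations of $G$ together form an algebra,
the \emph{branching algebra} of $(G,H)$. Howe, Tan and Willenbring \cite{HTW}
studied it for the ten families of classical symmetric pairs. Their main theorem,
which they state pair by pair, has two parts. The first is \emph{reciprocity}:
certain subalgebras of the branching algebra also describe branching for a second
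symmetric pair. The second is \emph{stability}: in a stable range, these
subalgebras have associated graded algebras that are described by tensor product
algebras for general linear groups. This paper gives a simpler proof of both.

The numerical forms of these results are older. The stable formulas go back to
Littlewood \cite{Li} (see \cite{HTW1} for all ten and their history), and
reciprocity of multiplicities is the see-saw principle \cite{Ho1,Ku}. The proof in
\cite{HTW} rests on the first fundamental theorem, Howe duality, the decomposition
of the harmonic polynomials \cite{Ho2,KV}, and separation of variables \cite{TT}.
The last of these is proved there by means of Witt's theorem, a count of fibre
dimensions and Rees's theorem on regular sequences. A later proof of separation of
variables \cite{La} uses the decomposition of the harmonics and generalized Verma
modules.

We replace this background by one calculation. Let $O_n$ act on $n\times m$
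matrices with $n>2m$, and let $N$ be the unipotent radical of the stabilizer of an
isotropic $m$-plane. Then
\[
\cP(M_{n,m})^N=\C[\text{top $m\times m$ block},\ \text{Gram matrix}],
\]
and this is a polynomial ring. The statement could be deduced from the classical
theory, and Shmel'kin \cite{Sh}, building on work of Howe, has found generators for
the covariants of the classical groups in general. Our contribution is to prove it
directly and derive the rest from it. The technique is old: computing unipotent
invariants on an open cell is in the spirit of Zhelobenko \cite{Zh}, and removing
denominators by a check in codimension one is the idea of Igusa's criterion (see
\cite{PV}). Beyond highest weight theory, we quote only the three decompositions
(3.1), which concern general linear groups alone.

\subsection{Overview} Theorem numbers from \cite{HTW} refer to the arXiv text.
\begin{enumerate}
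\item[(a)] \textbf{Background.} Section 2 proves the embedding theorem
\cite[Theorem 3.2]{HTW}. Section 3 fixes notation, and \S4 contains the
calculation above.
\item[(b)] \textbf{Reciprocity.} Section 5 proves
\cite[Theorems 4.1, 5.1, 6.1, 7.1]{HTW}. One assertion of their Theorem 7.1(a) is
false without a restriction on $n$. We prove it in the exact range where it holds.
\item[(c)] \textbf{Stability.} Section 6 treats the ten families together, and
specializes to \cite[Theorems 9.1, 9.2, 10.1, 11.1 and Corollary 9.3]{HTW}.
\end{enumerate}
The Appendix, which is not needed for the rest, covers separation of variables
just outside our stable range.

\section{Branching Algebras}

Let $G$ be connected and reductive, with maximal unipotent subgroup $U_G$. The
algebra $\cR(G/U_G)$ of regular functions contains each irreducible $G$-module
$V_\lambda$ once, and is graded by the highest weight $\lambda$. The branching
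algebra of $(G,H)$ is $\cR(G/U_G)^{U_H}$. As in \cite{HTW}, a subalgebra of a
graded algebra is a \emph{$(0,1)$-subalgebra} if it is a sum of full homogeneous
components.

Let $W=\bigoplus W_\lambda$ be a commutative algebra on which $G$ acts rationally
by automorphisms, with each $W_\lambda$ zero or isomorphic to $V_\lambda$. Then
$W_\lambda W_\mu\subset\bigoplus_{\nu\le\lambda+\mu}W_\nu$ for the dominance order.
The associated graded algebra $\gr W$ is the same $G$-module with a new product:
for $f\in W_\lambda$ and $f'\in W_\mu$, $f*f'$ is the component of $ff'$ in
$W_{\lambda+\mu}$. The following is a form of Popov's contraction theorem
\cite{Po}.

\begin{lem}\label{contract}
If $W^{U_G}$ is a domain, then $\gr W$ is isomorphic, as a graded $G$-algebra, to
the $(0,1)$-subalgebra $\bigoplus_{W_\lambda\ne0}V_\lambda$ of $\cR(G/U_G)$.
\end{lem}

\begin{proof}
The algebra $W^-$ spanned by the lowest weight vectors is a translate of
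$W^{U_G}$. So it is a domain with weight spaces of dimension at most one. The
ratios of its nonzero weight vectors form an abelian group whose quotient by
$\C^\times$ is a lattice. This group therefore retracts onto $\C^\times$. The
retraction gives an algebra homomorphism $\chi:W^-\to\C$ that kills no nonzero
weight vector.

Let $\low:W\to W^-$ project each $W_\lambda$ onto its lowest weight space. This map
is $U_G$-invariant. The lowest weight of $V_{\lambda+\mu}$ occurs in no $V_\nu$
with $\nu<\lambda+\mu$, and it arises in $W_\lambda\ot W_\mu$ only from the two
lowest weights. Hence $\low(f*f')=\low(f)\low(f')$. Thus
\begin{equation}\label{orbit}
f\longmapsto\big(g\mapsto\chi(\low(g^{-1}f))\big)
\end{equation}
is a $G$-algebra homomorphism $\gr W\to\cR(G/U_G)$. It is nonzero on each nonzero
$W_\lambda$, and so is injective.
\end{proof}

\begin{rem}
By Schur's lemma the isomorphism is unique up to a scalar on each component. We
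also need groups $G$ with orthogonal factors. In those cases $W=\gr W$ will satisfy
the hypotheses for the identity component, and each $W_\lambda$ will be $G$-stable.
Then \eqref{orbit}, with $g$ ranging over all of $G$, embeds $W$ in $\cR(G/U_G)$ as
a sum of full isotypic components. This is the meaning of ``$(0,1)$-subalgebra''
for such $G$.
\end{rem}

\section{Preliminaries and Notations}

\subsection{General linear groups}
Write $U_n\subset GL_n$ for the upper unitriangular group, and $F_n^\lambda$ for the
irreducible module attached to a partition $\lambda$. Put $\cR_n=\cR(GL_n/U_n)$. Its
subalgebras $\cR_n^+$ and $\cR_n^{+2}$ are the sums of all the $F_n^\lambda$, and of
those with even rows. We call $(\cR_n\ot\cdots\ot\cR_n)^{U_n}$ a \emph{tensor
product algebra}.

Let $S_m^\epsilon$ be the space of $m\times m$ matrices with $Q^t=\epsilon Q$, where
$\epsilon=\pm1$. For the actions $f(g^tXh)$ and $f(h^tQh)$ on polynomial functions,
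we have \cite[\S\S5.6--5.7]{GW}
\begin{equation}\label{three}
\cP(M_{a,b})=\bigoplus_\lambda F_a^\lambda\ot F_b^\lambda,\qquad
\cP(S_m^+)=\bigoplus_\delta F_m^{2\delta},\qquad
\cP(S_m^-)=\bigoplus_\delta F_m^{(2\delta)'}.
\end{equation}
The sums run over all partitions for which the modules exist. The highest weight
vector of $F_a^\lambda\ot F_b^\lambda$ is a monomial in the leading principal minors
of size at most $\ell(\lambda)$.

Lemma \ref{contract} applies to these three algebras; for example,
$\gr\cP(S_m^+)\simeq\cR_m^{+2}$. It also applies to the left $U_m$-invariants in
$\cP(M_{m,m})$. This algebra is already graded by $\lambda$, through the left torus,
so
\begin{equation}\label{flag}
\cP(M_{m,m})^{U_m}\simeq\cR_m^+ .
\end{equation}

\subsection{The three actions}
In each case, groups $K$ and $K'$ act on $\cP=\cP(V)$, and $Q:V\to S$ is a
$K$-invariant quadratic map.

\smallskip\noindent\textbf{Cases A and B.} Here $K=O_n$ with $\epsilon=1$ (Case A),
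or $K=Sp_n$ with $n$ even and $\epsilon=-1$ (Case B). The form is given by the
antidiagonal matrix $J=\epsilon J^t$ with entries $1$ in rows $s\le(n+1)/2$. We take
$V=M_{n,m}$ and $K'=GL_m$, with action $f(g^tXh)$, and
$Q=X^tJX\in S=S_m^\epsilon$. The \emph{stable range} is $n>2m$ in Case A and
$n\ge2m$ in Case B.

\smallskip\noindent\textbf{Case C.} Here $K=GL_n$, $V=M_{n,p}\oplus M_{n,q}$ and
$K'=GL_p\times GL_q$, with action $f(g^tXh_1,g^{-1}Yh_2)$, and
$Q=X^tY\in S=M_{p,q}$. The \emph{stable range} is $n\ge p+q$.

\smallskip
Let $I$ be the ideal generated by the $Q_{ij}$, and put
$\Delta_{ij}=Q_{ij}(\partial)$. The \emph{harmonics} $\cH$ are the common kernel of
the $\Delta_{ij}$. For the Fischer inner product, in which each variable is adjoint
to its partial derivative, $\cH=I^\perp$. So $\cP=\cH\oplus I$.

The $Q_{ij}$, the $\Delta_{ij}$ and the Lie algebra of $K'$ (shifted by scalars)
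span a Lie algebra $\widetilde{\mathfrak k}$ of operators commuting with $K$. It is
$\mathfrak{sp}_{2m}$, $\mathfrak{so}_{2m}$ or $\mathfrak{gl}_{p+q}$. For an
irreducible $K$-module $\sigma$, define the $\widetilde{\mathfrak k}$-module
$\widetilde\sigma=\Hom_K(\sigma,\cP)$. Products of these actions are treated factor
by factor.

\section{Invariants of a Unipotent Radical}

Assume the stable range. In Cases A and B, cut $X$ into blocks $A,B,C$ with $m$,
$n-2m$ and $m$ rows, and list the rows of $C$ from the bottom up. With $J_0$ the
middle block of $J$,
\[
Q=A^tC+\epsilon C^tA+B^tJ_0B .
\]
In Case C, cut $X=(A_1;B_1;C_1)$ and $Y=(C_2;B_2;A_2)$ into blocks with $p$, $n-p-q$
and $q$ rows, and put $A=(A_1,A_2)$. Then
\[
Q=A_1^tC_2+B_1^tB_2+C_1^tA_2 .
\]
Let $N\subset K$ be the group of block upper unitriangular elements. It fixes the
entries of $A$ and $Q$.

\begin{thm}\label{key}
In the stable range, $\cP^N=\C[A,Q]\simeq\C[A]\ot\cP(S)$ is the polynomial ring on
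the entries of $A$ and the independent entries of $Q$.
\end{thm}

\begin{proof}
Put $d=\det A$, or $d=\det A_1\det A_2$ in Case C.

\emph{Step 1: a normal form where $d\ne0$.} In Cases A and B, the substitutions
\[
(A,\ B+DA,\ C-D^tJ_0B-\tfrac12D^tJ_0DA)\qquad\text{and}\qquad(A,\ B,\ C+TA),
\]
with $D$ arbitrary and $T^t=-\epsilon T$, preserve the form and so come from $N$.
The choice $D=-BA^{-1}$ clears $B$. Once $B=0$, the matrix
$T=\frac12A^{-t}QA^{-1}-CA^{-1}$ satisfies $T^t=-\epsilon T$, and it brings $X$ to
\[
(A,\ 0,\ \tfrac12A^{-t}Q).
\]
In Case C, use the rows of $A_1$ to clear $B_1$ and $C_1$. Then use the rows of
$A_2$ to clear $B_2$; this leaves $X$ unchanged because $B_1=0$. We reach
$X=(A_1;0;0)$ and $Y=(A_1^{-t}Q;0;A_2)$.

These normal forms realize every pair $(A,Q)$ with $d\ne0$, so the proposed
generators are algebraically independent. Evaluating $f\in\cP^N$ at the normal form
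gives
\[
d^kf=\Phi(A,Q)
\]
for some polynomial $\Phi$ and some $k\ge0$. Choose $k$ minimal.

\emph{Step 2: the pairs $(A,Q)$ that occur are dense in the hypersurface $d=0$.} In
Cases A and B, we show that every $Q$ occurs with every $A$ of rank $m-1$. Using
$K'$ and the block diagonal $GL_m\subset K$, we may take
$A=\mathrm{diag}(1,\dots,1,0)$. Then $A^tC+\epsilon C^tA$ runs through all elements
of $S$ whose last diagonal entry is zero. In Case B this is all of $S$. In Case A
the block $B$ has at least one row, and its last column supplies the missing entry.
In Case C, every $Q$ occurs as soon as one of $A_1,A_2$ is invertible.

\emph{Step 3.} If $k>0$, then $\Phi$ vanishes on the hypersurface $d=0$ by Step 2.
Since $d$ is squarefree, it divides $\Phi$, contrary to minimality. So $k=0$.
\end{proof}

Let $U\subset K$ be the upper unitriangular subgroup of the block diagonal $GL_m$,
or of $GL_p\times GL_q$ in Case C. It acts on the left of $A$.

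\begin{cor}\label{structure}
In the stable range:
\begin{enumerate}
\item[(a)] $\cP^{U_K}=\C[A]^U\ot\cP(S)$ and $\cH^{U_K}=\C[A]^U$.
\item[(b)] $\cP^K=\C[Q]$, and multiplication $\cH\ot\C[Q]\to\cP$ is bijective.
\item[(c)] $\cP/I\simeq\cH=\bigoplus_\mu\sigma_\mu\ot F^\mu$, where $F^\mu$ runs over
the irreducible polynomial $K'$-modules. The $\sigma_\mu$ are irreducible and
pairwise inequivalent, even for the identity component of $K$.
\end{enumerate}
\end{cor}

\begin{proof}
The group $U_K$ is generated by $N$, $U$ and a maximal unipotent subgroup of the
group $K_0$ acting on the middle block. Since $K_0$ fixes $A$ and $Q$, the first
formula of (a) follows from Theorem \ref{key}. Every term of $\Delta_{ij}$
differentiates in a variable outside $A$, so $\C[A]\subset\cH$. The terms of
positive degree in $Q$ lie in $I$. This gives the second formula.

The multiplication map in (b) is a $K$-map which is bijective on $U_K$-invariants,
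so it is bijective. The invariants $\cP^K$ form the weight zero part of
$\cP^{U_K}$, which is $\C[Q]$.

By \eqref{three}, $\C[A]^U=\bigoplus F^\mu$, and the summands have distinct weights
for the torus of $K$. This proves (c) for the identity component. In Case A,
$K_0=O_{n-2m}$ contains a reflection, which fixes every highest weight vector. So
the $SO_n$-module generated by such a vector is $O_n$-stable, and its $O_n$-type
depends only on $\mu$.
\end{proof}

In Case A, $\sigma_\mu$ is the module $E_n^\mu$ generated by the highest weight
vector of $F_n^\mu$. In Case C, $\mu=(\alpha,\beta)$ is a pair of partitions, and
$\sigma_\mu=F_n^{(\alpha,\beta)}$ has highest weight $\alpha+\beta^*$, where
$\beta^*=(-\beta_n,\dots,-\beta_1)$.

\section{Reciprocity Algebras}

\subsection{The dual modules}
For general linear groups, reciprocity is wanted outside the stable range as well.
The standard Casimir inequality supplies what is needed.

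\begin{lem}\label{casimir}
In Case C, for all $n,p,q$,
\[
\cP/I\simeq\bigoplus F_n^{(\alpha,\beta)}\ot F_p^\alpha\ot F_q^\beta
\qquad\big(\ell(\alpha)\le p,\ \ \ell(\beta)\le q,\ \
\ell(\alpha)+\ell(\beta)\le n\big).
\]
\end{lem}

\begin{proof}
By \eqref{three},
$\cP=\bigoplus(F_n^\alpha\ot F_n^{\beta*})\ot F_p^\alpha\ot F_q^\beta$. The matrix
units of $\mathfrak{gl}_n$ act on the two sets of variables by
$E^X_{st}=\sum_ix_{si}\partial/\partial x_{ti}$ and
$E^Y_{st}=-\sum_jy_{tj}\partial/\partial y_{sj}$. Hence
\[
\Omega:=\sum_{s,t}E^X_{st}E^Y_{ts}=-\sum_{i,j}Q_{ij}\Delta_{ij}
\]
vanishes on $\cP/I$. Let $c(\nu)=(\nu,\nu+\gamma)$ be the Casimir eigenvalue, with
$\gamma$ the sum of the positive roots. On a constituent of
$F_n^\alpha\ot F_n^{\beta*}$ of highest weight $\nu$, the operator $\Omega$ is the
scalar
\[
\tfrac12\big(c(\nu)-c(\alpha)-c(\beta^*)\big)\ \le\ (\alpha,\beta^*)
=-\sum_i\alpha_i\beta_{n+1-i}\ \le\ 0 .
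\]
The first inequality is strict unless $\nu=\alpha+\beta^*$, because
$c(\lambda)-c(\nu)=(\lambda-\nu,\lambda+\nu+\gamma)>0$ for dominant $\nu<\lambda$.
The second is strict unless $\ell(\alpha)+\ell(\beta)\le n$. So only the listed
constituents can survive in $\cP/I$. Each does survive: its highest weight vector
involves disjoint sets of rows of $X$ and $Y$, and is therefore harmonic.
\end{proof}

\begin{lem}\label{dual}
In the stable range, and always in Case C,
$\cP=\bigoplus_\mu\sigma_\mu\ot\widetilde\sigma_\mu$. The $\widetilde\sigma_\mu$ are
irreducible and pairwise inequivalent, and
$\widetilde\sigma_\mu/Q\widetilde\sigma_\mu\simeq F^\mu$.
\end{lem}

\begin{proof}
Here $QW$ means $\sum Q_{ij}W$. For any $\sigma$ we have
$\widetilde\sigma/Q\widetilde\sigma=\Hom_K(\sigma,\cP/I)$. By Corollary
\ref{structure}(c) or Lemma \ref{casimir}, this is $F^\mu$ if $\sigma=\sigma_\mu$,
and zero for all other $\sigma$.

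Embed $\widetilde\sigma$ in $\cP$ by evaluation at a nonzero vector of $\sigma$. The
algebra $\widetilde{\mathfrak k}$ is closed under adjoints, and contains the Euler
operator up to a constant. So any submodule $W\subset\widetilde\sigma$ is graded,
and its orthogonal complement is a submodule. If $W\neq0$, its lowest degree shows
that $W/QW\ne0$. Thus only the $\sigma_\mu$ occur in $\cP$, and a proper splitting
of $\widetilde\sigma_\mu$ would split $F^\mu$. Finally, $F^\mu$ determines $\mu$.
\end{proof}

\subsection{The symmetric pairs}
In the table, $K_n$ stands for $O_n$ ($\epsilon=1$) or $Sp_n$ ($\epsilon=-1$), and
$V^n_{p,q}=M_{n,p}\oplus M_{n,q}$. Each of the first four rows thus represents two
families. Both $G$ and $H$ act on $V$ by products of the actions of \S3.2, and we
mark their data by subscripts. The map $Q_G$ is a linear function of $Q_H$, and
$Z\subset S_H$ denotes the kernel of this linear function.

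\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}\hline
&$G$&$H$&$V$&$Q_G$ in terms of $Q_H$&$Z$\\\hline
1&$K_n\times K_n$&$K_n$&$M_{n,m}\oplus M_{n,\ell}$&two diagonal blocks&$M_{m,\ell}$\\
2&$K_{n+m}$&$K_n\times K_m$&$M_{n+m,\ell}$&sum of the two parts&$S_\ell^\epsilon$\\
3&$K_{2n}$&$GL_n$&$M_{2n,m}=V^n_{m,m}$&$Q_H+\epsilon Q_H^t$&$S_m^{-\epsilon}$\\
4&$GL_n$&$K_n$&$V^n_{p,q}=M_{n,p+q}$&$\epsilon\cdot$(upper right block)&$S_p^\epsilon\oplus S_q^\epsilon$\\
5&$GL_n\times GL_n$&$GL_n$&$V^n_{p,q}\oplus V^n_{p',q'}$&two diagonal blocks&$M_{p,q'}\oplus M_{p',q}$\\
6&$GL_{n+m}$&$GL_n\times GL_m$&$V^{n+m}_{p,q}$&sum of the two parts&$M_{p,q}$\\\hline
\end{tabular}
\end{center}

In row 2, $G$ preserves the direct sum of the two forms, which differs from the
standard form by a unitary change of basis. In row 3 the last $n$ rows are reversed.
In row 4 the identification is $(X,Y)\mapsto[X\,|\,JY]$. In every row,
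$G'\subset H'$ and $\widetilde{\mathfrak g}\subset\widetilde{\mathfrak h}$, and if
$H$ is in the stable range then so is $G$.

The \emph{reciprocity algebra} is
\[
\cB=(\cP/I_G)^{U_H\times U_{G'}}.
\]
The ideal $I_G$ is the image of an $H$-map from a sum of copies of $\cP$. By
complete reducibility, taking $U_H$-invariants is exact on $H$-modules. Hence
\begin{equation}\label{exact}
(\cP/I_G)^{U_H}=\cP^{U_H}/Q_G\cP^{U_H}.
\end{equation}

\begin{thm}\label{recip}
Suppose that $H$ is in the stable range, or that we are in row 5 or 6. Let $\rho$
and $\sigma$ run over the irreducible $G$-modules and $H$-modules that occur in
$\cP$.
\begin{enumerate}
\item[(a)] The tori of $G'$ and $H$ grade $\cB$ by the pairs $(\rho,\sigma)$. The
dimension of $\cB_{\rho,\sigma}$ is both the multiplicity of $\sigma$ in $\rho$ and
the multiplicity of $\widetilde\rho$ in $\widetilde\sigma$.
\item[(b)] Suppose that each factor of $G$ is in the stable range, or is in Case C
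with $pq=0$. Then $\cB$ is a $(0,1)$-subalgebra of the branching algebra of $(G,H)$.
\item[(c)] $\cB$ is the branching algebra from $\widetilde{\mathfrak h}$ to
$\widetilde{\mathfrak g}$ for the modules $\widetilde\sigma$, in the sense of
\cite{HTW}. That is, $\cP^{U_H}=\bigoplus\widetilde\sigma$ is a graded algebra, and
$\cB=\bigoplus(\widetilde\sigma/Q_G\widetilde\sigma)^{U_{G'}}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Corollary \ref{structure}(c) or Lemma \ref{casimir}, the algebra
$W=(\cP/I_G)^{U_{G'}}$ contains each $\rho$ once, as a weight space for the torus of
$G'$. Also, each $\sigma$ has one highest weight line and is determined by its
weight. So $\cB_{\rho,\sigma}\simeq\Hom_H(\sigma,\rho)$. By Lemma \ref{dual},
\[
\widetilde\sigma=\Hom_H\Big(\sigma,\bigoplus_\rho\rho\ot\widetilde\rho\Big)
=\bigoplus_\rho\Hom_H(\sigma,\rho)\ot\widetilde\rho .
\]
This proves (a), and (c) follows from \eqref{exact}.

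The highest weight of $\rho$ is an additive function of its $G'$-weight, so
$W=\gr W$. Under the hypothesis of (b), $W^{U_G}$ is a subalgebra of a polynomial
ring, by Corollary \ref{structure}(a) (factors with $pq=0$ contribute no relations).
Apply Lemma \ref{contract} and take $U_H$-invariants.
\end{proof}

\begin{rem}
Theorems 5.1 and 6.1 of \cite{HTW} are row 4 with $q=0$, and row 1. Their Theorem
4.1 is row 5 with $q=q'=0$. In that case Lemma \ref{contract} also embeds
$\cP^{U_n}$ in $\cR_{p+p'}$, so $\cB$ is a $(0,1)$-subalgebra of the branching
algebra of $(GL_{p+p'},GL_p\times GL_{p'})$ as well.

Their Theorem 7.1 is row 5 in general. It asserts (b) with no restriction on $n$,
but our hypothesis is necessary. Suppose $p,q\ge1$ and $p+q>n$. Take the leading
minor of $X$ of size $\min(p,n)$ and the lower left minor of $Y$ of size
$\min(q,n)$. By Lemma \ref{casimir} they are nonzero in $\cB$ and their product is
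zero, whereas the branching algebra is a domain. The smallest instance is
$\C[x,y]/(xy)$. Parts (a) and (c) hold in row 5 without restriction.
\end{rem}

\section{The Stable Range}

Let $A$ and $U$ be the blocks and the group attached to $H$ in \S4. Cut the blocks
$A$ by columns according to the factors of $G'$. Together with the summands of $Z$,
this gives matrix spaces $V_1,\dots,V_r$ of the three kinds in \eqref{three}, with
$\C[A]\ot\cP(Z)=\bigotimes_i\cP(V_i)$. Give each $\cP(V_i)$ its dominance
filtration.

\begin{thm}\label{stable}
For each of the ten families, with $H$ in the stable range, there are algebra
isomorphisms
\[
(\cP/I_G)^{U_H}\simeq\C[A]^U\ot\cP(Z),\qquad
\gr\cB\simeq\Big(\bigotimes_i\gr\cP(V_i)\Big)^{U\times U_{G'}},
\]
compatible with the tori of $H$ and $G'$. In particular, $\gr\cB$ is a
$(0,1)$-subalgebra of a tensor product of tensor product algebras for general linear
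groups.
\end{thm}

\begin{proof}
By Corollary \ref{structure}(a), $\cP^{U_H}=\C[A]^U\ot\cP(S_H)$. The entries of
$Q_G$ are linear forms on $S_H$, and dividing by them restricts functions to $Z$. By
\eqref{exact} this gives the first isomorphism.

Thus $\cB=(\bigotimes\cP(V_i))^{U\times U_{G'}}$. The group $U\times U_{G'}$
preserves each summand in the decompositions \eqref{three} of the $\cP(V_i)$, so
taking invariants commutes with $\gr$. By Lemma \ref{contract}, each $\gr\cP(V_i)$
is a $(0,1)$-subalgebra of some $\cR_a$ or $\cR_a\ot\cR_b$. Now group together the
factors on which the same general linear group acts.
\end{proof}

If a block of $A$ is not cut, its $U$-invariants are already graded, by
\eqref{flag}, and passing to $\gr$ does not change them. We now read off the three
cases worked out in \cite{HTW}.

\subsection{Branching from $GL_n$ to $O_n$}
In row 4 with $p=m$ and $q=0$, we have $I_G=0$ and $Z=S_m^+$. Theorem \ref{stable}
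and Corollary \ref{structure}(a) give the following.

\begin{cor}
Let $n>2m$. Then $\cH^{U_{O_n}}$ is a subalgebra of $\cP(M_{n,m})$ isomorphic to
$\cR_m^+$, and $\cP(M_{n,m})^{U_{O_n}}\simeq\cH^{U_{O_n}}\ot\cP(S_m^+)$. Moreover,
\[
\gr\cP(M_{n,m})^{U_{O_n}}\simeq\cR_m^+\ot\cR_m^{+2},\qquad
\gr\cB\simeq(\cR_m^+\ot\cR_m^{+2})^{U_m}.
\]
\end{cor}

\begin{rem}
On taking dimensions we get Littlewood's rule: for $\ell(\lambda),\ell(\mu)\le m$,
the multiplicity of $E_n^\mu$ in $F_n^\lambda$ is
$\sum_\delta c^\lambda_{\mu,2\delta}$.
\end{rem}

\subsection{Tensor products for $O_n$}
In row 1, put $k=m+\ell$. The block $A$ is cut into $M_{k,m}\oplus M_{k,\ell}$, and
$Z=M_{m,\ell}$. By Corollary \ref{structure}(a) in Case C,
$\cP(M_{k,k})^{U_k}=\cP(M_{n,k})^{U_n}$. So we may use $n$ rows in place of $k$.

\begin{cor}
Let $n>2(m+\ell)$. Then
\[
\cB\simeq\big(\cP(M_{n,m})\ot\cP(M_{n,\ell})\ot\cP(M_{m,\ell})\big)
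^{U_n\times U_m\times U_\ell},
\]
\[
\gr\cB\simeq\bigoplus_{\alpha,\beta,\delta}(F_n^\alpha\ot F_n^\beta)^{U_n}\ot
(F_m^\alpha\ot F_m^\delta)^{U_m}\ot(F_\ell^\beta\ot F_\ell^\delta)^{U_\ell}.
\]
The last algebra is a $(0,1)$-subalgebra of the product of the tensor product
algebras of $GL_n$, $GL_m$ and $GL_\ell$.
\end{cor}

\begin{rem}
This is the algebra marked $\Delta_{1,3}\Delta_{2,5}\Delta_{4,6}$ in
\cite[Theorem 10.1]{HTW}. The filtration is by $(\alpha,\beta,\delta)$. The other
three weights are torus weights, which already grade $\cB$.
\end{rem}

\subsection{Restriction from $O_{n+m}$ to $O_n\times O_m$}
In row 2 there are two uncut $\ell\times\ell$ blocks, and $Z=S_\ell^+$.

\begin{cor}
Let $\min(n,m)>2\ell$. Then
\[
\cB\simeq\big(\cR_\ell^+\ot\cR_\ell^+\ot\cP(S_\ell^+)\big)^{U_\ell},\qquad
\gr\cB\simeq\big(\cR_\ell^+\ot\cR_\ell^+\ot\cR_\ell^{+2}\big)^{U_\ell}.
\]
The second isomorphism respects the weights of the three factors and the weight of
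the torus of $GL_\ell$.
\end{cor}

\section*{Appendix: Separation of Variables at the Boundary}

Corollary \ref{structure}(b) gives separation of variables in the ranges of
\cite[Theorem 3.3]{HTW}, except for $O_n$ with $n=2m$. The next statement covers
that case. Its range is that of L\'avi\v cka \cite{La}. The device of coprime leading
monomials is the one Conca and Welker \cite{CW} use for ideals of inner products.

\begin{thm*}
For $K=O_n$ and $n\ge2m-1$, the $Q_{ij}$ with $i\le j$ are algebraically
independent, and multiplication $\cH\ot\C[Q]\to\cP(M_{n,m})$ is bijective.
\end{thm*}

\begin{proof}
Use orthonormal coordinates, so that $Q_{ij}=\sum_sx_{si}x_{sj}$. Give $x_{si}$ the
cost $(s+1-2i)^2$. Order monomials by degree, then with lower total cost counting as
larger, then lexicographically. The cost of $x_{si}x_{sj}$ is
$2(s+1-i-j)^2+2(i-j)^2$. So the leading monomial of $Q_{ij}$ is
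$u_{ij}=x_{i+j-1,i}\,x_{i+j-1,j}$.

A variable of $u_{ij}$ determines $\{i,j\}$, so the $u_{ij}$ are pairwise coprime.
Every monomial is therefore uniquely $v\prod u_{ij}^{e_{ij}}$ with $v$ divisible by
no $u_{ij}$. It follows that the products $v\prod Q_{ij}^{e_{ij}}$ form a basis of
$\cP$. This proves independence, and shows that $(\cP/I)\ot\C[Q]$ and $\cP$ have the
same dimension in each degree. Multiplication is onto, by $\cP=\cH\oplus I$ and
induction on degree. Hence it is bijective.
\end{proof}

The first fundamental theorem \cite[\S5.2]{GW} says that $\C[Q]=\cP^{O_n}$ for all
$n$. With it, this is the theorem in the appendix of \cite{HTW}.

\end{document}
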